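\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\setlist{itemsep=0.15em,topsep=0.35em}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\bid}{\operatorname{bid}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\surv}{\operatorname{surv}}
\newcommand{\eps}{\varepsilon}

\title{Full Justified Representation under Hare and Droop Quotas\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

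\begin{abstract}
We study how quickly a committee satisfying \emph{Full Justified Representation} (FJR) can be computed in an approval election with $n$ voters, $m$ candidates and $k$ seats. Ai's descending-budget algorithm uses $O(kmn)$ operations on rationals with $O(\log n+k^2\log k)$ bits. We remove the dependence on $k$. Our randomized algorithm always returns a committee that satisfies Droop-FJR, and hence Hare-FJR, exactly. It uses $mn\log^{O(1)}(mn)$ bit operations, in expectation and with high probability. As a bound in $m$ and $n$, this is optimal up to the logarithmic factors. The algorithm tracks the voters' offers only roughly and sometimes buys a candidate that its supporters cannot quite afford. We show that the resulting deficits are recovered, so that the committee never exceeds $k$ seats.
\end{abstract}

\section{Introduction}\label{sec:introduction}

In an approval-based multiwinner election, each of $n$ voters approves some of $m$ candidates, and $k$ candidates must be chosen. The justified-representation axioms of Aziz et al.~\cite{aziz} ask that a large group with similar ballots be represented in proportion to its size. \emph{Full Justified Representation} (FJR), due to Peters, Pierczy\'nski, and Skowron~\cite{pps}, extends this protection to groups that have no candidate in common. If a group can pay for a set in which every member approves $\ell$ candidates, then some member must approve $\ell$ winners. The price of a candidate is $n/k$ voters under the Hare quota, and anything above $n/(k+1)$ under the more demanding Droop quota~\cite{caseyelkind}.

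The first polynomial-time rules for FJR were found independently by Ai~\cite{ai} and by Frank and Peters~\cite{frankpeters}. Ai's algorithm handles both quotas. It lowers a target $h$ from $k$ to $1$. Every voter divides her remaining budget by the number of winners she still needs to reach $h$, and offers this amount to each candidate she approves. A candidate is bought when its offers cover its price. Offers change with every purchase and every change of $h$, so the algorithm scans the $n\times m$ approval matrix up to $2k$ times.

Rounding the offers would save most of these scans, but the Droop quota leaves almost no room for error. Offers that are slightly too low can miss a violation, and offers that are slightly too high can buy $k+1$ candidates. Moreover, a candidate can stay just below its price for a long time, because some of its supporters raise their offers while others reach the target and withdraw.

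\subsection{Results and Technical Overview}

Our main result, Theorem~\ref{thm:main}, is that a Droop-FJR committee can be computed in expected time
\[
    mn\log^{O(1)}(mn)
\]
for every committee size $k$. The output is always correct; only the running time is random. All numbers have $O(\log(mn))$ bits, so the bound also holds for bit operations. Proposition~\ref{prop:lower} shows that $\Omega(mn)$ entries of the matrix must be read in the worst case.

From Ai~\cite{ai} we take the descending targets, the gap-normalized offers, and the row--column count that excludes a violation. We add three ingredients.

The first is a \emph{bet}. We keep only an upper estimate of the total offer to each candidate, and we refresh part of it when it reaches the price. After each refresh we buy the candidate with a small probability, whether or not it is affordable. This probability grows geometrically as the candidate is refreshed again and again. Hence no candidate consumes more than $n\log^{O(1)}(mn)$ time, but bets may leave deficits.

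The second ingredient recovers the deficits. The row--column count at target $h$ involves only voters who are still below $h$. Once a voter reaches the target, her share of a purchased candidate can therefore be charged a second time, to the supporters who remain. A candidate that stays just below its price must be losing supporters steadily. A bet on such a candidate earns back much more than its deficit.

Bets change the rest of the run, however, and the candidates we bet on might be just those that stop losing supporters. We bound this effect by a union bound over short descriptions of the run. The error is controlled by the total offer of the departing voters. The third ingredient pays for this error. A voter who departs at target $h$ approves at least $h-1$ of the roughly $k$ purchased candidates. If voters depart at many more than $k/h$ different times, then early and late departures share many candidates, and second charges on those candidates raise enough money.

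\subsection{Related work}

Descending targets go back to the Greedy Justified Candidate Rule~\cite{brillpeters}, and the use of voter budgets follows the Method of Equal Shares~\cite{petersskowron}. After \cite{ai,frankpeters}, Teh~\cite{teh} introduced FJR+, a strengthening that can be both satisfied and verified in polynomial time. Neoh and Teh~\cite{neohteh} treated participatory budgeting with additive utilities. Becker, Greger, and Peters~\cite{bgp} proved that the core, which implies FJR, is always non-empty; see also Casey~\cite{casey}. Becker et al.\ find a committee in the Droop core in polynomial time by a local search whose objective is evaluated by linear programming. These results strengthen the axiom. To our knowledge, no near-linear running time was known for FJR or for any of its strengthenings. Kehne~\cite{kehne} studies a different resource, the number of sampled ballots needed for proportionality.

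Re-evaluating a candidate only when an upper estimate requires it is the idea behind Minoux's accelerated greedy algorithm~\cite{minoux}. Our analysis of the bets follows the martingale and union bound argument of Ben-Eliezer and Yogev~\cite{beneliezer} for sampling against an adaptive adversary. The short descriptions are obtained by Maurey's empirical method~\cite{pisier}.

\section{Preliminaries}\label{sec:preliminaries}

An \emph{election} consists of voters $N=[n]$, a set $C$ of $m$ candidates, approval sets $A_i\subseteq C$, and an integer $1\le k\le m$. A \emph{committee} is a set of $k$ candidates. Voter $i$ \emph{supports} $c$ if $c\in A_i$, and her utility for $X\subseteq C$ is $u_i(X):=|A_i\cap X|$.

\begin{definition}[Hare-FJR and Droop-FJR]
Let $\varnothing\ne S\subseteq N$, $T\subseteq C$ and $\ell\in[k]$ satisfy $u_i(T)\ge\ell$ for all $i\in S$. The triple $(S,T,\ell)$ is a \emph{Hare demand} if $|S|\ge|T|n/k$, and a \emph{Droop demand} if $|S|>|T|n/(k+1)$. A committee $W$ satisfies \emph{Hare-FJR} (respectively \emph{Droop-FJR}) if every Hare (respectively Droop) demand has a voter $i\in S$ with $u_i(W)\ge\ell$.
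\end{definition}

Every demand has $1\le\ell\le|T|\le k$. Every Hare demand is a Droop demand, so it suffices to treat Droop-FJR.

As in~\cite{ai}, the input is the $n\times m$ approval matrix. We measure time on a random-access machine with words of $O(\log(2mn))$ bits and access to random bits. Powers of two may have negative exponents.

\section{Construction of the Algorithm}\label{sec:algorithm}

Let $L_0$ be a sufficiently large absolute constant, and let $L$ be the least power of two with $L\ge\max\{L_0,10\log_2(2mn)\}$. Put
\[
    \eps:=2^{-L},\qquad \gamma:=2^{-3L},\qquad \eta:=L^{-3}.
\]
Every amount of money will be an integer multiple of $\gamma$. The price $\lambda$ of a candidate is the least such multiple that is strictly larger than $n/(k+1)$. Since $1/k>2n\eps+(k+1)\gamma$, we have
\begin{equation}\label{eq:price}
    \frac{n}{2k}\le\frac{n}{k+1}<\lambda<(1-\eps)\,\frac{n+1/k}{k+1}\le\frac nk .
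\end{equation}

\subsection{State, offers, and purchases}

The algorithm keeps a target $h$, a set $P$ of purchased candidates, and for each voter a balance $r_i$ and an offer $\alpha_i$. Initially $h=k+1$, $P=\varnothing$, $r_i=1$, and $\alpha_i$ is $1/(k+1)$ rounded down to a multiple of $\gamma$. Every payment is deducted from the payer's balance.

The \emph{gap} of voter $i$ is $d_i:=h-u_i(P)$. She is \emph{active} while $d_i\ge1$. When her gap reaches zero she \emph{retires} and takes no further part. For an active voter, the \emph{surplus} is $\sigma_i:=r_i-d_i\alpha_i$ and the \emph{rate} is $\alpha_i/d_i$. For $c\notin P$, let $\bid(c)$ be the sum of the offers of its active supporters.

The algorithm runs in \emph{phases} $h=k,\dots,1$. A phase lowers the target to $h$, collects surcharges, and then runs $2L$ \emph{rounds}. Each round begins with a \emph{raise}, in which every active voter increases her offer by $\sigma_i/d_i$, rounded down to a multiple of $\gamma$. Let $\alpha_i^-$ denote her offer before the latest raise. The round then buys candidates, and it ends with $\bid(c)<\lambda$ for all $c\notin P$.

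When $c$ is bought, each active supporter pays an amount $x_{i,c}\in[\alpha_i^-,\alpha_i]$, and these amounts sum to $\min\{\lambda,\bid(c)\}$. This is possible because the bid was below $\lambda$ before the raise: start from the amounts $\alpha_i^-$ and increase them one at a time. The \emph{deficit} of $c$ is $\lambda-\sum_i x_{i,c}$. Its \emph{vacancy} is
\[
    v_c:=\lambda-\sum_{i\text{ active},\ c\in A_i}x_{i,c},
\]
which grows as its supporters retire.

\subsection{Estimated bids and bets}

For each $c\notin P$ and each power of two $\rho$, we keep a list $V(c,\rho)$ of the active supporters of $c$ whose rate lies in $[\rho,2\rho)$. Membership is always up to date. With each member we store the offer she had when she entered the list or when it was last \emph{refreshed}, whichever is later. The \emph{age} of a list is the number of raises since its last refresh, or since the start if there has been none. Its \emph{error} is $4\rho\cdot|V(c,\rho)|\cdot\text{age}$. The estimate $U(c)$ is the sum of all stored offers and all errors in the lists of $c$.

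While some $c\notin P$ has $U(c)\ge\lambda$, we do the following. If all its errors are zero, we buy $c$. Otherwise we refresh a list $V(c,\rho)$ of largest error. The \emph{type} of this refresh is the tuple $(\mu,\rho,\nu,\tau)$ of powers of two such that, just before the refresh,
\[
    \mu/2<h\le\mu,\qquad \nu\le|V(c,\rho)|<2\nu,\qquad \tau\le\text{age}<2\tau .
\]
If $c$ has had $z$ earlier refreshes of the same type, the \emph{stage} of the refresh is
\[
    j:=\lfloor z/R\rfloor,\qquad\text{where } R:=L^{14}\lceil n/\nu\rceil .
\]
After the refresh we buy $c$ with probability $2^{j-3L}$, using fresh random bits. If we do, the refresh is called a \emph{bet}. The stage never exceeds $3L$.

We call $\mu$ the \emph{scale} of phase $h$. For each type, divide the phases of scale $\mu$, in order of execution, into consecutive \emph{windows} of
\[
    \omega:=L^{11}\tau
\]
phases. The last window may be shorter; a window with $\omega$ phases is \emph{full}. We write $w+1$ for the window after $w$.

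\subsection{Surcharges}

Two kinds of surcharge make active voters pay more for candidates already in $P$.

\paragraph{Instalments.}
Suppose $c$ was bought by a bet of type $(\mu,\rho,\nu,\tau)$ in window $w$, and let $V$ be the refreshed list at that moment. Suppose also that $w+2$ is a full window and that $v_c\ge4\eta\nu\rho\omega$ when the surcharges of its first phase are due. Then, in every phase of $w+2$, each member of $V$ who is still active pays $\eta\rho$ for $c$.

\paragraph{Tolls.}
There is an account $(c,a,\mu)$ for every $c\in P$, every power of two $a\in[1/(8k),1]$ and every scale $\mu$. In each phase of scale $\mu$, the account goes through the active supporters of $c$ with $a\le\alpha_i<2a$ and charges each of them a toll of $\eta a/\mu$. A toll is \emph{outstanding} while its payer is active. The account stops charging for this phase as soon as
\begin{itemize}
    \item it has received $n$ tolls since the start of the run, or
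    \item one more toll would bring the value of its outstanding tolls above $v_c/(2L^2)$.
\end{itemize}

We write $y_{i,c}$ for $x_{i,c}$ plus all surcharges that $i$ has paid for $c$ so far. These quantities are used only in the analysis.

\subsection{Complete algorithm}

Algorithm~\ref{alg:main} describes one \emph{run}. If a run aborts, we start a new one.

\begin{algorithm}[ht]
\caption{Descending budgets with bets}\label{alg:main}
\begin{algorithmic}[1]
\State initialize $P$, the balances, the offers and the lists
\For{$h=k,k-1,\dots,1$}
    \State collect instalments and tolls from the active voters
    \For{$2L$ rounds}
        \State raise the offers of all active voters
        \While{some $c\notin P$ has $U(c)\ge\lambda$}
            \If{every list of $c$ has error zero}
                \State buy $c$
            \Else
                \State refresh a list of $c$ of largest error, and let $j$ be the stage
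                \State buy $c$ with probability $2^{j-3L}$
            \EndIf
            \If{$|P|=k+1$} \textbf{abort} \EndIf
        \EndWhile
    \EndFor
\EndFor
\State \Return any committee $W\supseteq P$
\end{algorithmic}
\end{algorithm}

\section{Complexity}\label{sec:complexity}

Lemma~\ref{lem:invariants} below shows that offers and rates never decrease, and that offers lie in $[1/(4k),1]$. Hence each of $a,\mu,\rho,\nu,\tau$ takes at most $L$ values, and there are at most $L^4$ types. A list is refreshed at most once per round, so a run has at most $2L^2km\le2^L$ refreshes.

\begin{proposition}\label{prop:time}
Every run takes $O(mnL^{20})$ time.
\end{proposition}

\begin{proof}
All numbers have $O(L)$ bits. There are $2Lk$ raises and at most $k+1$ purchases. Apart from list maintenance, each takes $O(n)$ time.

A voter's rate and offer each cross at most $L$ powers of two, and she retires once. Each such event takes $O(m)$ operations on doubly linked lists, for a total of $O(mnL)$ list operations. A candidate has at most $3LR+1$ refreshes of a given type, each of cost $O(\nu)$. Summed over candidates and types, this is $O(mnL^{19})$.

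Between operations on the lists of $c$, the estimate $U(c)$ is an affine function of the round number. We keep the candidates in a heap, keyed by the first round in which this function is at least $\lambda$. Updating a key after a list operation or a refresh takes $O(L)$ time. The heap supplies the candidates for the while loop.

Each voter stores the sum of the instalments she currently owes per phase. Starting and ending the instalments of one bet takes $O(n)$ time, and so does collecting all instalments of one phase.

There are at most $(k+1)L^2$ toll accounts, and each receives at most $n$ tolls. We keep the list of eligible payers for each pair $(c,a)$. We also keep the set of accounts of the current scale that have a payer and can accept a toll, and we visit only those. Thus every visit collects a toll. When a voter retires, we remove her tolls from the outstanding amounts, update the vacancies, and retest at most $(k+1)L$ accounts. We retest accounts likewise when an offer crosses a power of two and when the scale changes. Tolls therefore take $O(knL^2)$ time in total. Since $k\le m$, the bound follows.
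\end{proof}

No bound $o(mn)$ can hold for all $k$.

\begin{proposition}\label{prop:lower}
Let $n\le k\le m/4$. An algorithm that returns a Hare-FJR committee with probability at least $2/3$ on every input must, on some input, read more than $mn/100$ matrix entries in expectation.
\end{proposition}

\begin{proof}
Let each voter approve one candidate, chosen uniformly and independently. As $k\ge n$, every $(\{i\},A_i,1)$ is a Hare demand, so all approved candidates must be elected. If the claim fails, then for some voter $i$ the algorithm reads at most $m/100$ entries of row $i$ in expectation. It then reads more than $m/4$ of them with probability at most $1/25$.

Fix the random bits and the other rows, and run the algorithm with row $i$ equal to zero. Let $Q$ consist of its output together with the first $\lfloor m/4\rfloor$ positions it reads in row $i$ (all of them, if there are fewer). With probability at least $1/2$, the candidate of $i$ is outside $Q$. In that case the true run either reads more than $m/4$ entries of row $i$ or omits this candidate. So the algorithm errs with probability at least $1/2-1/25>1/3$.
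\end{proof}

\section{Proofs of the FJR guarantees}\label{sec:proof}

\paragraph{Proof map.}
We first show that every run that does not abort returns a Droop-FJR committee. A run can abort only if its deficits exceed its surcharges. Sections~\ref{sec:tolls} and~\ref{sec:bets} give lower bounds on the tolls and the instalments; these hold for every outcome of the random bits. Section~\ref{sec:final} uses the randomness to compare them with the deficits. All constants hidden by $O(\cdot)$ in the lemmas are independent of $L_0$.

\subsection{Common accounting lemmas}

\begin{lemma}\label{lem:invariants}
In every run, balances are nonnegative, and the following hold for every active voter $i$.
\begin{enumerate}[label=(\alph*)]
    \item We have $\sigma_i\ge0$. In particular, $\alpha_i\le1/d_i$, and her offer and rate never decrease.
    \item During phase $h$, her offer is at least $1/(4h)$ and at most triples. The first raise of the phase adds at least a quarter of her current rate to her offer. Every raise adds at most twice her current rate.
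    \item At the end of each phase, $\sigma_i\le\eps$, and $y_{i,c}\le\alpha_i$ for all $c\in A_i\cap P$.
\end{enumerate}
The following hold for every candidate $c$.
\begin{enumerate}[label=(\alph*),start=4]
    \item If $c\notin P$, then $\bid(c)$ lies between the sum of the stored offers of $c$ and $U(c)$. Hence $\bid(c)<\lambda$ at the end of each round, and only bets have deficits.
    \item If $c\in P$, then the sum of $y_{i,c}$ over the active supporters of $c$ is at most $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction along the run. The initial state serves as the end of a phase $k+1$: it satisfies (a) and (c), and all bids are at most $n/(k+1)<\lambda$.

Let $i$ be active in phase $h$, and let $\alpha$ be her offer at the end of phase $h+1$. By (c), at that time
\begin{equation}\label{eq:offer}
    1-\eps\le1-\sigma_i=\sum_{c\in A_i\cap P}y_{i,c}+d_i\alpha\le(h+1)\alpha .
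\end{equation}
Thus $\alpha\ge1/(4h)\ge\eps$. Lowering the target adds $\alpha$ to her surplus.

\emph{Surcharges.} She approves fewer than $h\le\mu$ members of $P$, so her tolls in this phase total at most $\eta\alpha$. Her instalment for $c$ is at most $\eta\alpha/d$, where $d$ was her gap just before $c$ was bought. These gaps are distinct integers in $[k]$, so her instalments total at most $\eta L\alpha$. Her surplus $\sigma$ after the surcharges therefore satisfies
\[
    \alpha/2\le\sigma\le2\alpha .
\]
The first raise adds at least $\alpha/(2d_i)-\gamma\ge\alpha/(4d_i)$ to her offer. Her surcharge for any one candidate was at most $2\eta\alpha/d_i$, which is smaller. So $y_{i,c}\le\alpha_i$ holds again after the first raise, and purchases preserve it.

\emph{Rounds.} Suppose she enters a round with surplus $\sigma'$ and gap $d$, raises her offer by $\delta\le\sigma'/d$, and is still active after paying for $b$ candidates. The raise leaves a surplus $\sigma'-d\delta\in[0,k\gamma]$. Each purchase adds $\alpha_i-x_{i,c}\in[0,\delta]$ to it. As $b<d$, her surplus ends in $[0,\sigma']$. If $b\le d/2$, it ends at most $\sigma'/2+k\gamma$.

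Hence her surplus before any raise is at most $2\alpha$, which gives the upper bound on raises. At most $\log_2k\le L/10$ rounds have $b>d/2$. After $2L$ rounds her surplus is therefore at most $2^{-1.9L}+2k\gamma\le\eps$. She pays at least $\alpha$ for each purchase, so $r_i-d_i\alpha$ does not increase during the rounds. This gives $\alpha_i\le r_i/d_i\le\alpha+\sigma\le3\alpha$. Every payment for a purchase is at most $\alpha_i\le r_i$, so her balance is nonnegative also after she retires. This proves (a)--(c).

For (d), each raise since the offer of a member of $V(c,\rho)$ was stored has added at most $4\rho$ to it, by (b) and the monotonicity of rates. The number of such raises is at most the age of the list.

For (e), recall that $v_c$ never decreases. The instalments for $c$ total at most $2\nu\omega\eta\rho\le v_c/2$. The outstanding tolls in its at most $L^2$ accounts total at most $v_c/2$. The purchase payments of its active supporters total $\lambda-v_c$.
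\end{proof}

Let $D$ be the sum of all deficits in a run, and let $H$ be the sum of all surcharges.

\begin{lemma}\label{lem:ledger}
A run with $D\le H$ does not abort.
\end{lemma}

\begin{proof}
The voters pay $\lambda|P|-D+H$ in total, and this is at most $n$. So $|P|\le n/\lambda<k+1$.
\end{proof}

The next lemma is Ai's row--column argument~\cite{ai}, applied to the amounts $y_{i,c}$.

\begin{lemma}\label{lem:fjr}
A run that does not abort returns a Droop-FJR committee.
\end{lemma}

\begin{proof}
Suppose $(S,T,\ell)$ is a Droop demand with $u_i(W)<\ell$ for all $i\in S$. Consider the state at the end of phase $\ell$, when all of $S$ is active. For $i\in S$ and $c\in A_i$, put $p_{i,c}:=y_{i,c}$ if $c\in P$, and $p_{i,c}:=\alpha_i$ otherwise. By Lemma~\ref{lem:invariants}(c),
\[
    \sum_{c\in A_i\cap T}p_{i,c}
    \ge\ell\alpha_i-\sum_{c\in A_i\cap P}(\alpha_i-y_{i,c})
    =1-\sigma_i\ge1-\eps .
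\]
By parts (d) and (e), the amounts $p_{i,c}$ for a fixed $c$ sum to at most $\lambda$. Hence $(1-\eps)|S|\le\lambda|T|$. But integrality and $|T|\le k$ give $(k+1)|S|\ge n|T|+1\ge(n+1/k)|T|$. Together these contradict~\eqref{eq:price}.
\end{proof}

\begin{remark*}
The output also satisfies the Droop version of EJR+ \cite{brillpeters,caseyelkind}. Suppose all voters of $S$ have utility below $\ell$ and approve some $c\notin W$. By~\eqref{eq:offer}, each offers at least $(1-\eps)/\ell$ at the end of phase $\ell$. So $(1-\eps)|S|<\lambda\ell$, and $|S|\le\ell n/(k+1)$ follows as above.
\end{remark*}

\subsection{Revenue from tolls}\label{sec:tolls}

In this subsection and the next, fix a run, aborted or not, and a type $(\mu,\rho,\nu,\tau)$ that occurs in it. Refreshes and windows are those of this type. Note that $\mu<2k$.

Let $h_i$ be the last phase of the run in which voter $i$ is active when the surcharges are collected, and let $\alpha_i^*$ be her final offer. We say that $i$ \emph{belongs to} the window containing $h_i$, if there is one.

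\begin{lemma}\label{lem:tolls}
One can declare $O(Lk/\mu)$ windows \emph{exceptional} so that the sum $M$ of $\alpha_i^*$ over the voters belonging to the other windows satisfies $M\le144H/\eta$.
\end{lemma}

\begin{proof}
If $\mu=1$, declare the only window exceptional. So assume $\mu\ge2$. First declare exceptional the window in which the run aborts, if any, and every window containing a phase with at least $\mu/4$ purchases. There are $O(k/\mu)$ of these. Call the other windows \emph{ordinary}.

Say that voter $i$ has \emph{class} $a$ if her offer lies in $[a,2a)$ when the surcharges of phase $h_i$ are collected. Then $\alpha_i^*<6a$. Fix a class $a$, and let $n_w$ be the number of its voters belonging to the ordinary window $w$. Put $J:=\lceil400k/\mu\rceil$. Let $q$ be the $J$-th largest of the numbers $n_w$, or $0$ if there are fewer than $J$ of them. Declare exceptional the fewer than $J$ windows with $n_w>q$. Over all classes, this adds $O(Lk/\mu)$ windows.

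Mark $\min\{n_w,q\}$ voters of class $a$ in every ordinary window, and let $Z$ be the number of marked voters. Class $a$ contributes at most $6aZ$ to $M$. It therefore suffices to show that the accounts $(c,a,\mu)$, $c\in P$, together receive at least $Z\mu/24$ tolls, which are worth $\eta aZ/24$. We may assume $q\ge1$. Then $Jq\le Z\le n$, and so $q/\mu\le\lambda/2$ by~\eqref{eq:price}.

A \emph{pair} $(i,c)$ consists of a marked voter $i$ and a candidate $c\in A_i$ bought before phase $h_i$. A marked voter ends phase $h_i$ with utility at least $h_i-1\ge\mu/2$, and fewer than $\mu/4$ candidates are bought in that phase. So there are at least $Z\mu/4$ pairs. A pair is \emph{early} if $v_c<q/\mu$ when the surcharges of phase $h_i$ are collected, and \emph{late} otherwise.

\emph{There are at most $Z\mu/8$ early pairs.} Let $c$ be bought in phase $h_c$. A voter paired with $c$ paid at least $1/(4h_c)$ for it, and her retirement adds that payment to $v_c$. At most $q$ marked voters have the same last phase. So $c$ is in at most $q(4h_c/\mu+1)$ early pairs.

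Suppose $c$ is in an early pair and $h_c\ge2\mu$. Let $n_c$ be the number of its supporters who are active at the start of phase $\mu$. Each of them had gap at least $h_c-\mu\ge h_c/2$ when $c$ was bought, and so paid at most $2/h_c$. At the start of phase $\mu$ we have $v_c<q/\mu\le\lambda/2$. Hence $\lambda/2\le2n_c/h_c$. Every voter active at that time approves fewer than $\mu$ purchased candidates, so the numbers $n_c$ sum to at most $n\mu$. The sum of $h_c$ over these candidates is therefore at most $4n\mu/\lambda\le8k\mu$. Over the candidates with $h_c<2\mu$, it is at most $2\mu(k+1)\le4k\mu$. The number of early pairs is thus at most
\[
    q(48k+k+1)\le50kq\le Jq\mu/8\le Z\mu/8 .
\]

\emph{If $(c,a,\mu)$ receives $t$ tolls, then $c$ is in at most $3t$ late pairs.} This is clear if $t=n$, so let $t<n$. At most $t$ late pairs $(i,c)$ pay a toll in phase $h_i$. Any other late pair is refused, because one more toll would bring the outstanding value above
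\[
    \frac{v_c}{2L^2}\ge\frac{q}{2L^2\mu}=\frac{Lq}{2a}\cdot\frac{\eta a}{\mu}.
\]
At that moment at least $q/a$ tolls are outstanding. A voter who pays into this account has gap at most $1/a$. So all outstanding tolls were paid within the latest $1/a$ phases.

Divide the phases into consecutive blocks of length $1/a$. A block contains the last phases of at most $q/a$ marked voters. If it contains a refusal of a late pair, then at least $q/a$ tolls were paid in this block and the previous one. So at most $2t$ late pairs are refused.

There are at least $Z\mu/8$ late pairs, and hence at least $Z\mu/24$ tolls.
\end{proof}

\subsection{Revenue from bets}\label{sec:bets}

Fix the exceptional windows and the sum $M$ from Lemma~\ref{lem:tolls}. Put
\begin{equation}\label{eq:sg}
    s:=16L\rho\nu\tau,\qquad g:=\frac{\rho\nu\omega}{16},\qquad\text{so that}\qquad \frac sg=\frac{256}{L^{10}} .
\end{equation}
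At a refresh of $c$ we have $U(c)\ge\lambda$, and each of the at most $L$ lists of $c$ has error at most $16\rho\nu\tau$. By Lemma~\ref{lem:invariants}(d),
\begin{equation}\label{eq:near}
    \bid(c)\ge\lambda-s .
\end{equation}
In particular, a bet has deficit at most $s$.

Let $e$ be a refresh of $c$ in window $w$. Let $S_e$ be the set of active supporters of $c$ at that moment, let $\alpha_i^e$ be their offers, and let $V_e\subseteq S_e$ be the refreshed list. Define
\begin{align*}
    \loss(e)&:=\sum\bigl\{\alpha_i^e: i\in S_e,\ h_i\text{ lies in $w$ or $w+1$}\bigr\},\\
    \surv(e)&:=\bigl|\{i\in V_e: h_i\text{ is the last phase of $w+2$ or a later phase}\}\bigr| ,
\end{align*}
with $\surv(e):=0$ if there is no full window $w+2$. Both quantities are defined whether or not $e$ is a bet.

\begin{definition}
The refresh $e$ is \emph{successful} if $\loss(e)\ge g/4$ and $\surv(e)\ge\nu/8$. It is \emph{good} if $\loss(e)\ge g$, $\surv(e)\ge\nu/2$, and neither $w$ nor $w+1$ is exceptional.
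\end{definition}

\begin{lemma}\label{lem:success}
There are at most $H/(2\eta g)$ successful bets.
\end{lemma}

\begin{proof}
Let $e$ be a successful bet on $c$. Each $i\in S_e$ pays at least $\alpha_i^e/3$ for $c$. So in the first phase of $w+2$ we have $v_c\ge g/12\ge64\eta g=4\eta\nu\rho\omega$, and the instalments start. At least $\nu/8$ voters pay all $\omega$ of them, which yields at least $\nu\omega\eta\rho/8=2\eta g$.
\end{proof}

\begin{lemma}\label{lem:good}
Every candidate has at most $R/2$ refreshes that are not good. If some candidate has at least $R$ refreshes, then $n/\nu\le M/g$.
\end{lemma}

\begin{proof}
Before the raise that precedes a refresh, the bid is below $\lambda$ and every offer is at least $1/(4\mu)$. So $\nu\le4\mu\lambda$, and $k/\mu\le4n/\nu$ by~\eqref{eq:price}.

Fix $c$. Discard a window $w$ if one of the following holds:
\begin{itemize}
    \item $w$ is one of the last three windows;
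    \item $w$ or $w+1$ is exceptional;
    \item $c$ is bought in $w$ or $w+1$;
    \item more than $\nu/2$ voters belong to $w$, $w+1$ and $w+2$ together.
\end{itemize}
This discards at most $3+O(Lk/\mu)+2+6n/\nu=O(Ln/\nu)$ windows. The refreshes of $c$ all concern the list $V(c,\rho)$, so they are at least $\tau$ rounds apart. A window thus contains at most $2L\omega/\tau=2L^{12}$ of them. The discarded windows contain $O(L^{13}n/\nu)$ of them, which is at most $R/2$.

Let $e$ be a refresh of $c$ in any other window $w$. At least $\nu/2$ members of $V_e$ have their last phase after $w+2$, so $\surv(e)\ge\nu/2$. By Lemma~\ref{lem:invariants}(b), each of them adds at least $\omega\rho/4$ to her offer during $w+1$, for a total of at least $2g$. At the end of $w+1$, candidate $c$ has not been bought, so its bid is below $\lambda$. With~\eqref{eq:near}, this gives
\[
    \lambda>(\lambda-s)-\loss(e)+2g .
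\]
Hence $\loss(e)>2g-s\ge g$, and $e$ is good.

If $c$ has at least $R$ refreshes, then its good refreshes occupy at least $R/(4L^{12})\ge2n/\nu$ windows $w$. For each of these, the voters belonging to $w$ or $w+1$ contribute at least $g$ to $M$. Each voter is counted at most twice, so $M\ge gn/\nu$.
\end{proof}

Most refreshes of a frequently refreshed candidate are good, so we expect many bets to be successful. But success depends on the future of the run, which in turn depends on the bets. We therefore replace the future by a short description of it.

A \emph{sketch} is a set $Y$ of triples $(i,h,p)$ with $i\in N$, $h\in[k]$ and $p\in\{1,\frac12,\dots,2^{1-L}\}$. There are $nkL\le2^L$ possible triples. For a refresh $e$ in window $w$, define two estimates.
\begin{itemize}
    \item $\loss_Y(e)$ is the sum of $\alpha_i^e/p$ over the triples of $Y$ such that $i\in S_e$, $h$ lies in $w$ or $w+1$, and $p\ge\min\{1,48L\alpha_i^e/g\}$.
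    \item $\surv_Y(e)$ is the sum of $1/p$ over the triples of $Y$ such that $i\in V_e$ and $h$ is the last phase of $w+2$ or a later phase. It is $0$ if there is no full window $w+2$.
\end{itemize}
The sketch \emph{accepts} $e$ if $\loss_Y(e)\ge g/2$ and $\surv_Y(e)\ge\nu/4$. For a fixed sketch, acceptance is determined before the algorithm decides whether to bet at $e$.

\begin{lemma}\label{lem:sketch}
Some sketch of size $O\bigl(L(n/\nu+M/g)\bigr)$ accepts every good refresh and accepts only successful refreshes.
\end{lemma}

\begin{proof}
The run is fixed, and we choose the sketch at random. Let $\beta_i:=\alpha_i^*$ if $i$ belongs to a window that is not exceptional, and $\beta_i:=0$ otherwise. Let $p_i$ be $\min\{1,48L(1/\nu+\beta_i/g)\}$, rounded up to a power of two. Put each triple $(i,h_i,p_i)$ into $Y$ independently with probability $p_i$. By Markov's inequality, $|Y|\le192L(n/\nu+M/g)$ with probability at least $1/2$.

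The mean of $\surv_Y(e)$ is $\surv(e)$. The mean of $\loss_Y(e)$ is at most $\loss(e)$. Equality holds if $e$ is good, because then $\beta_i\ge\alpha_i^e$ for every voter counted in $\loss(e)$.

We use the following Chernoff bounds. Let $X$ be a sum of independent nonnegative variables, each of which is constant or at most $b$. If $\mathbb EX\ge t$, then $\Pr[X<t/2]\le e^{-t/(8b)}$. If $\mathbb EX\le t/4$, then $\Pr[X\ge t/2]\le e^{-t/(12b)}$. Apply them to $\loss_Y(e)$ with $(t,b)=(g,g/(48L))$, and to $\surv_Y(e)$ with $(t,b)=(\nu/2,\nu/(48L))$. A given good refresh is rejected, or a given unsuccessful refresh is accepted, with probability at most $2e^{-2L}$. There are at most $2^L$ refreshes, so the probability that this happens for any of them is below $1/2$.
\end{proof}

\subsection{The Hare- and Droop-FJR guarantee}\label{sec:final}

We now regard the run as random. Let $\pi(e)$ be the probability with which the algorithm bets at refresh $e$, and let $\xi(e)\in\{0,1\}$ indicate whether it does.

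\begin{lemma}\label{lem:concentration}
With probability at least $1-2^{-L}$, no refresh of stage $0$ is a bet, and the following hold for every type and every sketch $Y$, with sums taken over the refreshes of that type:
\begin{align}
    \sum_e\xi(e)&\le2\sum_e\pi(e)+2L,\label{eq:upper}\\
    \sum_{e\text{ accepted by }Y}\pi(e)&\le2\sum_{e\text{ accepted by }Y}\xi(e)+4L(|Y|+1).\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
A run has at most $2^L$ refreshes, so a bet of stage $0$ occurs with probability at most $2^{-2L}$. Conditionally on the past,
\[
    \mathbb E\,e^{\xi(e)-2\pi(e)}\le1
    \qquad\text{and}\qquad
    \mathbb E\,e^{\pi(e)/2-\xi(e)}\le1 .
\]
The type of $e$, and its acceptance by a fixed sketch, are determined by the past. So the products of these factors over the refreshes in~\eqref{eq:upper} and in~\eqref{eq:lower}, respectively, are supermartingales that start at $1$. By Markov's inequality, \eqref{eq:upper} fails with probability at most $e^{-2L}$, and \eqref{eq:lower} fails with probability at most $e^{-2L(|Y|+1)}$. There are at most $2^{Lt}$ sketches of size $t$. The total failure probability is at most
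\[
    2^{-2L}+L^4e^{-2L}+L^4\sum_{t\ge0}2^{Lt}e^{-2L(t+1)}\le2^{-L}.\qedhere
\]
\end{proof}

\begin{theorem}[FJR in near-linear time]\label{thm:main}
For every election, repeating Algorithm~\ref{alg:main} until a run does not abort returns a committee that satisfies Droop-FJR and Hare-FJR. The running time is $O(mn\log^{20}(2mn))$, both in expectation and with probability at least $1-(2mn)^{-10}$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fjr} and Proposition~\ref{prop:time}, it suffices to show that a run aborts with probability at most $2^{-L}$. Consider a run that satisfies the conclusions of Lemma~\ref{lem:concentration}. We show that $D\le H$.

Fix a type with at least one bet. That bet has positive stage, so some candidate has at least $R$ refreshes of this type. Lemma~\ref{lem:good} gives $1\le n/\nu\le M/g$. The sketch $Y$ of Lemma~\ref{lem:sketch} therefore satisfies
\[
    |Y|+1=O(LM/g)=O\bigl(LH/(\eta g)\bigr),
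\]
where the last step is Lemma~\ref{lem:tolls}. This sketch depends on the run, but \eqref{eq:lower} holds for all sketches. Since $Y$ accepts all good refreshes and only successful ones, Lemma~\ref{lem:success} yields
\begin{equation}\label{eq:goodmass}
    \sum_{e\text{ good}}\pi(e)\le\frac{H}{\eta g}+4L(|Y|+1)=O\!\left(\frac{L^2H}{\eta g}\right).
\end{equation}

Consider a candidate whose last refresh of this type has stage $j\ge1$. The sum of $\pi(e)$ over its refreshes is at most $R2^{j+1-3L}$. It has exactly $R$ refreshes of stage $j-1$. By Lemma~\ref{lem:good}, at least half of them are good, and these contribute at least $R2^{j-2-3L}$. The candidates that never leave stage $0$ contribute at most $2^L2^{-3L}\le1$ in total. Hence
\[
    \sum_e\pi(e)\le1+8\sum_{e\text{ good}}\pi(e).
\]
By \eqref{eq:upper}, \eqref{eq:goodmass} and $1\le M/g\le144H/(\eta g)$, there are $O(L^2H/(\eta g))$ bets of this type. Each has deficit at most $s$. By~\eqref{eq:sg}, their deficits total
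\[
    O\!\left(\frac sg\cdot\frac{L^2}{\eta}\,H\right)=O(H/L^5).
\]

There are at most $L^4$ types, so $D=O(H/L)$. Since $L\ge L_0$ and $L_0$ is large, $D\le H$. By Lemma~\ref{lem:ledger}, the run does not abort.
\end{proof}

\section{Conclusion \& Future Work}

Exact FJR, under either quota, can be achieved in the time needed to read the approval matrix, up to logarithmic factors. The result is asymptotic. We have not optimized the exponent of the logarithm, and with these parameters the algorithm is not practical.

Three questions remain open. First, our algorithm is randomized, whereas Ai's is deterministic, and we do not know how to derandomize the bets. Second, our bound is near-linear in the size $mn$ of the matrix and not in the number $\sum_i|A_i|$ of approvals, which can be much smaller. The main obstacle is the number of exceptional windows in Lemma~\ref{lem:tolls}. Third, we do not know whether a committee in the core~\cite{bgp} can be found in near-linear time.

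\end{document}
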